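# A short proof of the KdV limit in weakly collisional plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Vlasov–Poisson–Landau system for ions in the combined cold-ion and long-wave limit, with collision frequency $\epsilon^{3/2}\lesssim\nu\lesssim\epsilon^{1/2}$. We give a short proof of the theorem of Duan, Li, Yang and Yang that solutions stay within $O(\epsilon^2)$ of a KdV profile of arbitrary amplitude on any finite time interval. The proof rests on one linear estimate, whose weight is the local Maxwellian plus a tail that fades on the collision time scale. The Gaussian exponent in the norm must be adapted to the amplitude. The original exponent works for amplitudes below $\sqrt6$, and counterexamples show that the original statement is false without such a restriction.

## 1. Introduction

We study ions with position $x\in\mathbb R$ and velocity $v\in\mathbb R^3$, described by the Vlasov–Poisson–Landau system
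$$
\partial_tF+v_1\partial_xF-\partial_x\phi\,\partial_{v_1}F=\nu Q(F,F),\qquad -\partial_x^2\phi=\int F\,dv-1-\phi. \tag{1.1}
$$
Here $F\ge0$ is the ion distribution, $\phi$ the potential and $\nu$ the collision frequency. The Coulomb collision operator is
$$
Q(f,g)=\operatorname{div}_v\big(A[f]\nabla_v g-g\operatorname{div}A[f]\big),\qquad A[f]=\Phi*f,\qquad \Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
$$

Long ion waves are governed by the Korteweg–de Vries equation. Guo and Pu [GP] justified this for the Euler–Poisson system, and Han-Kwan [HK] for the collisionless kinetic system. For the collisional system, Duan, Yang and Yu [DYY] treated strong collisions, and Duan, Li, Yang and Yang [DLYY] weak collisions. Our subject is the main theorem of the last paper, its Theorem 2.1. We make two comments.

- The proof in [DLYY] decomposes the solution around its own Maxwellian, extracts a Navier–Stokes–Poisson system, and splits the microscopic part into two coupled unknowns. Its energy section has eighteen lemmas. We work with one unknown and need neither the viscous system nor any dissipation of the fluid variables.
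- The theorem cannot be proved exactly as printed, because its Gaussian weight is not propagated around large waves. We prove it with the printed weight for amplitudes below $\sqrt6$, and with a smaller exponent for every amplitude. Proposition 2.2 shows that this change is necessary.

Section 2 states the results and Section 3 collects estimates on $Q$. Sections 4 and 5 prove the theorem, with local existence left to the appendix. Section 6 gives the counterexamples and is not used in the proof.

## 2. Main results

Make the substitutions $(\epsilon^{3/2}t,\epsilon^{1/2}(x-t),\epsilon^{-1}v)\to(t,x,v)$ and $(\epsilon^3F,\epsilon^{-1}\phi)\to(F,\phi)$. Then (1.1) becomes
$$
\mathcal TF=\kappa^{-1}Q(F,F),\qquad \epsilon(1-\epsilon\partial_x^2)\phi=\int F\,dv-1, \tag{2.1}
$$
where
$$
\kappa=\epsilon^{9/2}/\nu,\qquad D=\partial_t-\epsilon^{-1}\partial_x,\qquad \mathcal T=D+v_1\partial_x-\epsilon^{-1}\partial_x\phi\,\partial_{v_1}.
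$$

### 2.1. Approximate fluid quantities

Let $\phi_0$ solve $2\partial_t\phi_0+\partial_x^3\phi_0+3\phi_0\partial_x\phi_0=0$ on $[0,T]$. As in [DLYY], the *profile* is part of the data. It consists of cubic polynomials in $\epsilon$,
$$
\bar\rho=1+\epsilon\phi_0+\cdots,\quad \bar u=\phi_0+\cdots,\quad \Theta=1+\tfrac23\epsilon\phi_0+\cdots,\quad \bar\phi=\phi_0+\epsilon\phi_1+\cdots,
$$
where $\Theta$ is $\frac23\bar\theta$ in the notation of that paper. The nonconstant coefficients and their time derivatives lie in $L^\infty(0,T;H^s)$ with $s$ large. They are matched order by order so that, in $L^\infty(0,T;H^4)$,
$$
\begin{aligned}
D\bar\rho+\partial_x(\bar\rho\bar u)&=O(\epsilon^3),&\quad D\bar u+\bar u\partial_x\bar u+\bar\rho^{-1}\partial_x(\bar\rho\Theta)+\epsilon^{-1}\partial_x\bar\phi&=O(\epsilon^2),\\
\epsilon(1-\epsilon\partial_x^2)\bar\phi-\bar\rho+1&=O(\epsilon^4),& D\Theta+\bar u\partial_x\Theta+\tfrac23\Theta\partial_x\bar u&=O(\epsilon^2).
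\end{aligned}\tag{2.2}
$$
Changing $\bar\phi$ by $O(\epsilon^3)$, we may assume that its Poisson equation holds exactly. The momentum equation then holds in $H^3$, which suffices. Put
$$
\xi=v-(\bar u,0,0),\qquad \bar M=\bar\rho\,(2\pi\Theta)^{-3/2}e^{-|\xi|^2/2\Theta},\qquad H=F-\bar M,\qquad \tilde\phi=\phi-\bar\phi.
$$

### 2.2. Notations

For $p\in\mathbb R^3$ let $|p|_v^2=\langle v\rangle^{-3}(|p|^2+|v\times p|^2)$. For a weight $\omega>0$, with $\nabla=\nabla_v$, set
$$
|h|_\omega^2=\int\frac{h^2}{\omega}\,dv,\qquad |h|_{\sigma,\omega}^2=\int\frac{|\nabla h|_v^2+\langle v\rangle^{-1}h^2}{\omega}\,dv,\qquad |K|_{-\sigma,\omega}=\sup_{|h|_{\sigma,\omega}\le1}\int\frac{Kh}{\omega}\,dv.
$$
Also let $|h|_*=|\langle v\rangle^7h|_{L^2_v}$. Double bars denote the $L^2_x$ norm of these quantities.

Given $b,q_1,q_2>0$ and $l\ge2$, define for $k=0,1,2$
$$
W_k=\langle v\rangle^{-4(l-k)}e^{-q(t)\langle v\rangle^2},\qquad q(t)=b+q_1(1+t)^{-q_2},\qquad q_0=q(0). \tag{2.3}
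$$
Let $\lambda_0=\lambda_1=1$, $\lambda_2=\kappa$ and $[\![\varphi]\!]^2=\sum_{k\le2}\lambda_k^2\|\partial_x^k\varphi\|^2$. Uniformly in $\kappa\le1$,
$$
\|\varphi\|_{L^\infty}+\kappa\|\partial_x\varphi\|_{L^\infty}\le C[\![\varphi]\!],\qquad [\![\varphi\varphi']\!]\le C[\![\varphi]\!][\![\varphi']\!]. \tag{2.4}
$$
With $h_{\alpha\beta}=\lambda_\alpha\partial_x^\alpha\partial_v^\beta h$, the energy functional is
$$
\mathcal E=Y[H]+[\![\tilde\phi]\!]^2+\epsilon[\![\partial_x\tilde\phi]\!]^2,\qquad Y[h]=\sum_{\alpha+|\beta|\le2}\|h_{\alpha\beta}\|_{W_{\alpha+|\beta|}}^2. \tag{2.5}
$$
We write $Z[h]$ for the sum defining $Y[h]$ with the $\sigma$-norms in place of the weighted $L^2$ norms.

### 2.3. Main theorem

**Theorem 2.1.** *Let $T>0$, $C_0>0$ and a profile of any amplitude be given. Choose the weight so that*
$$
q_0<\tfrac12,\qquad q_0\big(2+\|\phi_0\|_{L^\infty([0,T]\times\mathbb R)}^2\big)<2. \tag{2.6}
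$$
*There are $c_1\in(0,1)$ and $C_1$ with the following property. Suppose that $F_0\ge0$, that $\mathcal E(0)\le C_0\epsilon^4$, and that*
$$
c_1^{-1}\epsilon^{3/2}\le\nu\le c_1\epsilon^{1/2},\qquad\text{equivalently}\qquad c_1^{-1}\epsilon^4\le\kappa\le c_1\epsilon^3. \tag{2.7}
$$
*Then (2.1) has a solution $F\ge0$ on $[0,T]$, unique among solutions with $\sup_tY[H]<\infty$, and*
$$
\sup_{t\le T}\mathcal E(t)\le C_1\epsilon^4. \tag{2.8}
$$
*In particular,*
$$
\sup_{t\le T}\Big(\big\|e^{b|v|^2/2}(F-\bar M)\big\|_{L^2_xL^2_v\cap L^\infty_xL^2_v}+\|\phi-\bar\phi\|_{L^2\cap L^\infty}\Big)\le C\epsilon^2. \tag{2.9}
$$

This compares with [DLYY, Theorem 2.1] as follows.

1. Every pair $(\epsilon,\nu)$ allowed there satisfies (2.7) once $\nu$ is small.
2. The weight there corresponds to $b=\frac14$ and small $q_1$. Its energy is written in terms of an auxiliary splitting $\sqrt{\bar M}f+\sqrt\mu\,g$ of the microscopic part, with $f=0$ initially. We keep $f=0$ at all times. That energy is then equivalent to $\mathcal E$ up to $O(\epsilon^6)$, by Lemma 3.3.
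3. For $b=\frac14$ and small $q_1$, condition (2.6) reads $\|\phi_0\|_{L^\infty}<\sqrt6$. For larger amplitudes we decrease $b$. This also weakens the hypothesis, so all data admitted in [DLYY] are covered.
4. The bound on the potential is printed there with $\phi_0$ in place of $\bar\phi$. Since $\bar\phi-\phi_0=\epsilon\phi_1+O(\epsilon^2)$, it must be read as in (2.9), which is the form used in Corollary 2.1 of that paper.

**Proposition 2.2.**

*(i) Suppose that $q_0<\frac12$ and $q_0(2+\phi_0(0,x)^2)>2$ for some $x$. Let $C_0,C_1>0$, and let $\epsilon\to0$ subject to (2.7). There are data $F_0\ge0$ with $\mathcal E(0)\le C_0\epsilon^4$ such that, for small $\epsilon$, no solution satisfies (2.8).*

*(ii) Let $\phi_0$ be a sufficiently tall soliton, $T=1$, $\nu=\epsilon$ and $F_0=\bar M|_{t=0}$. For small $\epsilon$ the solution satisfies $\sup_{t\le1}\|e^{|v|^2/8}(F-\bar M)\|_{L^2}>1$.*

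Thus, for $b=\frac14$, the bound (2.8) fails once the initial amplitude reaches $\sqrt6$, and even (2.9) fails for tall solitons. We make no claim about (2.9) with $b=\frac14$ at intermediate amplitudes. The step of [DLYY] that requires an amplitude restriction is the weighted coercivity in its Lemma 3.4; see (3.5) and (3.6) below.

### 2.4. Ideas of the proof

The linearized operator $Lh=Q(\bar M,h)+Q(h,\bar M)$ is symmetric in $L^2(1/\bar M)$, but the data have tails too heavy for that space. We use $L^2(1/\mathcal M)$ with $\mathcal M=\bar M+N$, where $N$ is a small heavy tail. Writing $h=\bar M\psi+N\psi$, each piece is dissipated separately. The loss of symmetry costs $\kappa^{-1}\eta(t)\|h\|^2$, where $\eta$ is the size of $N$. Collisions allow $N$ to fade so quickly that $\int\kappa^{-1}\eta\,dt=1$, so Gronwall's inequality absorbs this loss.

The two ends of (2.7) have simple roles. The bound $\kappa\gtrsim\epsilon^4$ lets us linearize around the known Maxwellian $\bar M$, since the quadratic term contributes $\epsilon^8/\kappa$. The bound $\kappa\lesssim\epsilon^3$ lets collisions absorb the force acting on the tail.

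Velocity derivatives come last. They are damped at rate $1/\kappa$, so a crude estimate is enough.

### 2.5. Related literature

Our norm is an algebraic substitute for the splitting of Caflisch [C], developed in [GMM, DL]. Indeed, $h^2/(\bar M+N)$ is the minimum of $h_1^2/\bar M+h_2^2/N$ over $h_1+h_2=h$. Such functionals are familiar as generalized relative entropies [MMP]. Time-dependent weights describing the passage from heavy to Gaussian tails appear for hard spheres in [LWW].

We take the decreasing exponent $q(t)$ from [DYZ], the hierarchy $W_k$ from [G2], and the profile and energy scaling from [DLYY]. Linearization around $\bar M$ with the temperature as multiplier follows [GJ], and the electric energy follows [GP]. Lemmas 3.1 and 3.2 are variants of estimates in [SG, CM], and we prove them here. Section 6.2 uses the logarithmic argument of Donsker and Varadhan [DV].

## 3. Preliminaries

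Constants may depend on $T$, the profile and the parameters in (2.3), but not on $\epsilon$, $\kappa$ or $c_1$. Note that (2.7) forces $\epsilon\le c_1^2$.

A function is *microscopic* if it is orthogonal in $L^2_v$ to $1,v,|v|^2$. Every function of the form $Q(f,g)+Q(g,f)$ is microscopic. We write $h=Ph+h^\perp$, where $Ph\in\ker L=\bar M\operatorname{span}\{1,v,|v|^2\}$ and $h^\perp$ is microscopic.

We quote two facts about the linearized operator.

**Coercivity** [G1]. Let $\pi$ be the $L^2(\bar M\,dv)$-projection of $\psi$ onto $\operatorname{span}\{1,v,|v|^2\}$. Then
$$
A[\bar M]p\cdot p\sim|p|_v^2,\qquad \int\psi\,L(\bar M\psi)\,dv\le-c\,|\bar M(\psi-\pi)|_{\sigma,\bar M}^2. \tag{3.1}
$$
This is stated in [G1] for the standard Maxwellian, and follows for $\bar M$ by translation and dilation.

**Burnett functions** [DY, Lemma 6.1]. Let $M$ be a Maxwellian and $U$ a polynomial with $UM$ microscopic. The microscopic solution of $Q(M,p)+Q(p,M)=UM$ satisfies $|\partial_v^\beta p|\le C_{\beta,a}M^{1-a}$ for all $\beta$ and all $a\in(0,1)$.

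By scaling, there are two fixed such functions $p_1,p_2$ with
$$
F_1:=L^{-1}(v_1\partial_x\bar M)^\perp=\frac{\partial_x\Theta}{\sqrt\Theta}\,p_1\Big(\frac{\xi}{\sqrt\Theta}\Big)+\partial_x\bar u\;p_2\Big(\frac{\xi}{\sqrt\Theta}\Big). \tag{3.2}
$$

All our weights satisfy $|\nabla\log\omega|_v\le C\langle v\rangle^{-1/2}$, a property preserved under sums of weights. For $h=\sqrt\omega\,g=\omega\psi$ it gives
$$
|h|_{\sigma,\omega}^2\sim\int\big(|\nabla g|_v^2+\langle v\rangle^{-1}g^2\big)\sim\int\omega\big(|\nabla\psi|_v^2+\langle v\rangle^{-1}\psi^2\big). \tag{3.3}
$$

**Lemma 3.1.** *For such weights, $|Q(f,g)|_{-\sigma,\omega}\le C|f|_*|g|_{\sigma,\omega}$.*

*Proof.* Let $z=v-v_*$. We have $\Phi(z)p\cdot p=|z\times p|^2/|z|^3$ and $\langle z\rangle^{-1}\le C\langle v_*\rangle/\langle v\rangle$. Treating $|z|\ge1$ and $|z|\le1$ separately gives $\Phi(z)p\cdot p\le C\langle v_*\rangle^5(1+|z|^{-1})|p|_v^2$. Hence
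$$
|A[f]p\cdot p'|\le C|f|_*|p|_v|p'|_v. \tag{3.4}
$$
Since $\operatorname{div}\Phi=-2z/|z|^3$, the same splitting gives
$$
|\operatorname{div}A[f]|\le C\langle v\rangle^{-2}|f|_*+C\langle v\rangle^{-3}\mathfrak b,\qquad \mathfrak b=(|z|^{-2}\mathbf 1_{|z|\le1})*(\langle\cdot\rangle^3|f|).
$$
Young's inequality yields $|\mathfrak b|_{L^3}\le C|f|_*$, and Sobolev's yields $|\langle v\rangle^{-3/2}g/\sqrt\omega|_{L^6}\le C|g|_{\sigma,\omega}$. Now apply Hölder's inequality and (3.3) to
$$
\int Q(f,g)\psi=-\int\big(A[f]\nabla g-g\operatorname{div}A[f]\big)\cdot\nabla\psi.\qquad\square
$$

**Lemma 3.2.** *Assume (2.6). If $\omega=e^{-S}$ with $\nabla S=2q(t)v+O(\langle v\rangle^{-1})$, then*
$$
\int Q(\bar M,h)\frac h\omega\le-c|h|_{\sigma,\omega}^2+C\int_{|v|\le C}\frac{h^2}{\omega}.
$$

*Proof.* Put $A=A[\bar M]$ and $g=h/\sqrt\omega$. Since $\operatorname{div}\operatorname{div}A=-8\pi\bar M$, integration by parts gives
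$$
\int Q(\bar M,h)\frac h\omega=-\int A\nabla g\cdot\nabla g+\int\Big(\tfrac14A\nabla S\cdot\nabla S+\tfrac12\operatorname{div}A\cdot\nabla S+4\pi\bar M\Big)g^2. \tag{3.5}
$$
As $|v|\to\infty$, up to errors $O(|v|^{-2})$,
$$
Av\cdot v=\int\bar M(v_*)\frac{|v_*\times v|^2}{|v-v_*|^3}\,dv_*\simeq\frac{\bar\rho}{|v|}\Big(2\Theta+\bar u^2\frac{v_2^2+v_3^2}{|v|^2}\Big),\qquad \operatorname{div}A\cdot v\simeq-\frac{2\bar\rho}{|v|}. \tag{3.6}
$$
The bracket in (3.5) is therefore bounded, and for large $|v|$ it is at most
$$
\bar\rho\,q\,|v|^{-1}\big[q(2\Theta+\bar u^2)-2\big]+O(|v|^{-2}).
$$
By (2.6) this is at most $-c/|v|$. Conclude with (3.1) and (3.3). $\square$

The last lemma serves only to compare with [DLYY]. Let $U$ be the density, velocity and temperature of $F$, let $M_U$ be their Maxwellian, and let $\bar U$ be the corresponding profile. The correction $\bar G$ of [DLYY] is $\kappa$ times (3.2), with the undifferentiated $\bar u,\Theta$ replaced by the velocity and temperature of $F$. With $f=0$, the energy of that paper is equivalent to
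$$
\mathcal E'=[\![U-\bar U]\!]^2+Y[F-M_U-\bar G]+[\![\tilde\phi]\!]^2+\epsilon[\![\partial_x\tilde\phi]\!]^2.
$$
Any other splitting has energy at least $c\mathcal E'$, because $\langle v\rangle^4\bar M\le CW_0$.

**Lemma 3.3.** *If $q_0<\frac12$ and either $\mathcal E$ or $\mathcal E'$ is small, then $\mathcal E+\kappa^2\sim\mathcal E'+\kappa^2$.*

*Proof.* The Maxwellian and the Burnett functions depend smoothly on $U$ in the weighted $H^2_v$ norm, and $U$ depends smoothly on the moments of $F$. By the chain rule and (2.4),
$$
Y[M_U-\bar M]\le C[\![U-\bar U]\!]^2,\qquad Y[\bar G]\le C\kappa^2,\qquad [\![U-\bar U]\!]^2\le CY[H].
$$
The triangle inequality finishes the proof. $\square$

## 4. Energy estimates

We shall use the following bound on the field:
$$
[\![\partial_x\phi]\!]+\epsilon[\![\partial_x^2\phi]\!]+[\![D\bar u+\epsilon^{-1}\partial_x\phi]\!]\le\Lambda. \tag{4.1}
$$
Under (4.1), the functions $\mathcal T\bar\rho$, $\mathcal T\Theta$ and $\mathcal T\xi$ are affine in $v_1$, with coefficients bounded in $[\![\cdot]\!]$. In particular $|\mathcal T\bar M|\le C\langle v\rangle^3\bar M$.

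### 4.1. The linear estimate

For a small constant $\gamma>0$, set
$$
N_k=\gamma\Big(1+\frac{\gamma t}{\kappa\langle v\rangle}\Big)^{-2}W_k,\qquad \mathcal M_k=\bar M+N_k,\qquad \eta(t)=\gamma\Big(1+\frac{\gamma t}\kappa\Big)^{-2}.
$$
Each $N_k$ satisfies the hypothesis of Lemma 3.2, uniformly in $\gamma,\kappa,t$. Moreover,
$$
\eta W_k\le N_k\le\eta\langle v\rangle^2W_k,\qquad \mathcal M_k\le CW_k,\qquad \int_0^\infty\eta\,dt=\kappa, \tag{4.2}
$$
and, for small $\epsilon$,
$$
\langle v\rangle^4\bar M\le\epsilon^{-1}\mathcal M_0. \tag{4.3}
$$
Indeed, (4.3) is trivial for $\langle v\rangle^4\le1/\epsilon$. Elsewhere $\langle v\rangle^4\bar M/W_0\le Ce^{-c/\sqrt\epsilon}\le\eta$, since $\eta\ge c\gamma\epsilon^8$ on $[0,T]$.

Fix $k$ and omit it from the notation. For $h=\mathcal M\psi$, with $\pi$ as in (3.1), define
$$
d(h)^2=|\bar M(\psi-\pi)|_{\sigma,\bar M}^2+|N\psi|_{\sigma,N}^2+\eta|h|_{\mathcal M}^2.
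$$

**Lemma 4.1.** *For small $\gamma$, with constants independent of $\gamma$,*
$$
|\mathcal M(\psi-\pi)|_{\sigma,\mathcal M}+|h^\perp|_{\sigma,\mathcal M}\le Cd(h),\qquad \int\psi\,Lh\le-c\,d(h)^2+C\eta|h|_{\mathcal M}^2.
$$

*Proof.* The coefficients of $\pi$ are bounded by $C|h|_{\mathcal M}$, so $|N\pi|_{\sigma,N}^2\le C\eta|h|_{\mathcal M}^2$. With (3.3), this bounds $\mathcal M(\psi-\pi)$. Next, $h^\perp=(\mathcal M(\psi-\pi)+N\pi)^\perp$, and $P$ is bounded for $|\cdot|_{\sigma,\mathcal M}$ because $\bar M\le\mathcal M\le CW$. This bounds $h^\perp$.

For the second claim, write
$$
\int\psi\,Lh=\int\psi\,L(\bar M\psi)+\int\psi\,Q(\bar M,N\psi)+\int\psi\,Q(N\psi,\bar M).
$$
Estimate the three terms by (3.1), by Lemma 3.2 with $\omega=N$, and by Lemma 3.1 with $\omega=\bar M$. Since $|N\psi|_*\le C\sqrt\eta\,|N\psi|_{\sigma,N}$, the sum is at most
$$
-c|\bar M(\psi-\pi)|_{\sigma,\bar M}^2-c|N\psi|_{\sigma,N}^2+C\eta|\bar M\psi|_{\sigma,\bar M}^2.
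$$
The last term is at most $C\gamma|\bar M(\psi-\pi)|_{\sigma,\bar M}^2+C\eta|h|_{\mathcal M}^2$. $\square$

**Lemma 4.2.** *Assume (4.1), and take $\gamma$ and then $c_1$ small. Suppose that*
$$
\mathcal Th+\frac{\partial_x\varphi}{\epsilon}\frac{\xi_1}{\Theta}\bar M=\frac1\kappa(Lh+K)+J,
$$
*with $K$ microscopic. Then*
$$
\begin{aligned}
&\frac d{dt}\|\sqrt\Theta h\|_{\mathcal M}^2+\frac2\epsilon\iint\partial_x\varphi\,\xi_1h+\frac c\kappa\|d(h)\|^2\\
&\qquad\le C\Big(1+\frac\eta\kappa\Big)\|h\|_{\mathcal M}^2+C\epsilon\|\partial_x\varphi\|^2+C\|J\|_{\mathcal M}^2+\frac C\kappa\|K\|_{-\sigma,\mathcal M}^2.
\end{aligned}
$$

*Proof.* Multiply the equation by $2\Theta\psi$ and integrate, using
$$
2\Theta\psi\,\mathcal Th=\mathcal T(\Theta h^2/\mathcal M)-\psi^2(\mathcal M\,\mathcal T\Theta-\Theta\,\mathcal T\mathcal M).
$$
Since $q'\le-c$, $\epsilon^{-3}\le c_1/\kappa$ and $\langle v\rangle/\epsilon=(\langle v\rangle^2)^{2/3}(\epsilon^{-3}\langle v\rangle^{-1})^{1/3}$,
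$$
\begin{aligned}
\mathcal M\,\mathcal T\Theta-\Theta\,\mathcal T\mathcal M&\le C\langle v\rangle^3\bar M+\Big(-c\langle v\rangle^2+\frac{C\langle v\rangle}\epsilon+\frac{C\gamma}{\kappa\langle v\rangle}\Big)N\\
&\le C\langle v\rangle^3\bar M+\frac{C(\gamma+c_1)}{\kappa\langle v\rangle}N.
\end{aligned}
$$
The last term contributes at most $C(\gamma+c_1)\kappa^{-1}d(h)^2$. Writing $\psi=\pi+(\psi-\pi)$ and using (4.3), the first contributes at most $C|h|_{\mathcal M}^2+C\epsilon^{-1}d(h)^2$. Both multiples of $d(h)^2$ are absorbed by the dissipation from Lemma 4.1.

In the field term write $\bar M\psi=h-N\psi$. The error is at most $C\epsilon^{-1}|\partial_x\varphi|\,d(h)$. Also, $\int K\psi=\int K(\psi-\pi)\le C|K|_{-\sigma,\mathcal M}\,d(h)$. Young's inequality and $\kappa\epsilon^{-2}\le\epsilon$ complete the proof. $\square$

From now on $\gamma$ is fixed.

### 4.2. Spatial derivatives

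Let $R=H-\kappa F_1$, and let $\bar{\mathcal T}$ be $\mathcal T$ with $\bar\phi$ in place of $\phi$. Since $LF_1=(\bar{\mathcal T}\bar M)^\perp$,
$$
\mathcal TR+\frac{\partial_x\tilde\phi}{\epsilon}\frac{\xi_1}{\Theta}\bar M=\frac1\kappa\big(LR+Q(H,H)\big)+r,\qquad r=-P\bar{\mathcal T}\bar M-\kappa\mathcal TF_1. \tag{4.4}
$$
Under (4.1), equations (2.2) and (3.2) and the bound $\kappa/\epsilon\le\epsilon^2$ give $\lambda_k\|\partial_x^kr\|_{\bar M}\le C\epsilon^2$. Since $F_1$ is microscopic, $\int r\,dv=O(\epsilon^3)$ in $H^2_x$.

Define
$$
(e_0,\dots,e_4)=(1,\xi_1,\xi_2,\xi_3,|\xi|^2-3\Theta),\qquad \chi_i=\frac{e_i\bar M}{\int e_i^2\bar M\,dv},\qquad a_i=\int Re_i\,dv.
$$
Then $R=\sum a_i\chi_i+G$ with $G=R^\perp$. We differentiate $R$ without differentiating the basis, which avoids singular commutators with $L$:
$$
R_k=\sum_i(\partial_x^ka_i)\chi_i+\partial_x^kG,\qquad R_k^\perp=\partial_x^kG.
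$$
Let $E=\sum_{k\le2}E_k$ and $\mathcal D=\sum_{k\le2}\mathcal D_k$, where
$$
E_k=\lambda_k^2\big(\|\sqrt\Theta R_k\|_{\mathcal M_k}^2+\|\partial_x^k\tilde\phi\|^2+\epsilon\|\partial_x^{k+1}\tilde\phi\|^2\big),\qquad \mathcal D_k=\lambda_k^2\|d(R_k)\|^2,
$$
and $d(R_k)$ is formed with $\mathcal M_k$. We have $[\![a]\!]^2\le CE$. Replacing each $R_k$ by $\partial_x^kR$ therefore gives an equivalent functional $E$.

**Lemma 4.3.** *If $E\le\kappa$ on $[0,t_1]$, then (4.1) holds there with a uniform $\Lambda$, and*
$$
E(t)+\frac1\kappa\int_0^t\mathcal D\le C\big(E(0)+\epsilon^4\big).
$$

*Proof.* The Poisson equation reads $a_0=\epsilon(1-\epsilon\partial_x^2)\tilde\phi$. Since $E\le\epsilon^3$, we have $[\![\partial_x\tilde\phi]\!]\le\epsilon$ and $[\![\partial_x^2\tilde\phi]\!]\le C\epsilon^{-1/2}$. Together with (2.2), this gives (4.1).

*Step 1: the differentiated equation.* Testing (4.4) with $e_i$ gives
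$$
m_i:=Da_i+\delta_{i1}\frac{\bar\rho}\epsilon\partial_x\tilde\phi=-\partial_x\int v_1e_iR+\int(R\,\mathcal Te_i+re_i).
$$
Hence $\|m\|+\kappa\|\partial_xm\|\le C(\sqrt E+\epsilon^2)$. For $i=0$,
$$
Da_0+\partial_x(a_1+\bar ua_0)=O(\epsilon^3). \tag{4.5}
$$
The left side of (4.4) equals $\sum_i[(m_i+v_1\partial_xa_i)\chi_i+a_i\mathcal T\chi_i]+\mathcal TG$, and $LR=LG$. Applying $\partial_x^k$, we find that $(R_k,\partial_x^k\tilde\phi)$ solves the equation of Lemma 4.2 with
$$
\begin{aligned}
J_k&=\partial_x^kr-\epsilon^{-1}\chi_1[\partial_x^k,\bar\rho]\partial_x\tilde\phi-\sum_i[\partial_x^k,\chi_i](m_i+v_1\partial_xa_i)-\sum_i[\partial_x^k,\mathcal T\chi_i]a_i,\\
K_k&=\partial_x^kQ(H,H)+[\partial_x^k,L]G+\frac\kappa\epsilon[\partial_x^k,\partial_x\phi]\partial_{v_1}G.
\end{aligned}
$$
Each term of $K_k$ is microscopic, since $\partial_x$ and $\partial_{v_1}$ preserve this property.

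*Step 2: the sources.* The bound on $m$, the relation $\partial_x\bar\rho=O(\epsilon)$, (4.1) and (2.4) give
$$
\lambda_k\|J_k\|_{\bar M}\le C(\sqrt E+\epsilon^2).
$$
By Lemmas 3.1 and 4.1, $\lambda_k\|[\partial_x^k,L]G\|_{-\sigma,\mathcal M_k}\le C\sum_{j<k}\sqrt{\mathcal D_j}$.

The force term in $K_k$ obeys the same bound. Indeed, (4.3) gives $\langle v\rangle^4\mathcal M_{k-1}\le2\epsilon^{-1}\mathcal M_k$, so that
$$
|\partial_{v_1}f|_{-\sigma,\mathcal M_k}\le|\langle v\rangle^{1/2}\partial_{v_1}f|_{\mathcal M_k}\le C\epsilon^{-1/2}|f|_{\sigma,\mathcal M_{k-1}}.
$$
Moreover $|\partial_x^2\phi|+\kappa|\partial_x^3\phi|\le C/\epsilon$, and $\kappa\epsilon^{-5/2}\le1$.

In $Q(H,H)$, split the second argument into $\kappa F_1+\sum a_i\chi_i$ and $G$. By (4.3), $|\partial_x\mathcal M_1|\le C\epsilon^{-1}\mathcal M_1$. The one-dimensional Sobolev inequality thus gives $\sup_x|G|_{\sigma,\mathcal M_1}^2\le C\mathcal D/\epsilon$. We use this when $k\ge1$ and $G$ carries no derivative, and (2.4) in the other cases. Lemma 3.1 then yields
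$$
\lambda_k^2\|\partial_x^kQ(H,H)\|_{-\sigma,\mathcal M_k}^2\le C(E+\epsilon^4)\big(E+\epsilon^4+\mathcal D/\epsilon\big)\le C\kappa(E+\epsilon^4)+C\epsilon^2\mathcal D.
$$

*Step 3: the electric energy.* We have $\int\xi_1R_k\,dv=\partial_x^ka_1$. Integrate by parts, then use (4.5) and the Poisson equation. With $(\cdot,\cdot)$ the $L^2_x$ product,
$$
\begin{aligned}
\frac2\epsilon(\partial_x^{k+1}\tilde\phi,\partial_x^ka_1)={}&\frac d{dt}\big(\|\partial_x^k\tilde\phi\|^2+\epsilon\|\partial_x^{k+1}\tilde\phi\|^2\big)+O(\epsilon^2)\|\partial_x^k\tilde\phi\|\\
&+2\big(\partial_x^k\tilde\phi,\partial_x^{k+1}(\bar u\tilde\phi)\big)+2\epsilon\big(\partial_x^{k+1}\tilde\phi,\partial_x^k(\bar u\,\partial_x^2\tilde\phi)\big).
\end{aligned}
$$
The top-order terms in the second line have the form $(f,\bar u\partial_xf)=-\frac12(f,f\partial_x\bar u)$. That line is therefore $O(E/\lambda_k^2)$.

*Step 4: conclusion.* Lemma 4.2 now gives
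$$
E_k'+\frac c\kappa\mathcal D_k\le C\Big(1+\frac\eta\kappa\Big)(E+\epsilon^4)+\frac C\kappa\sum_{j<k}\mathcal D_j+\frac{C\epsilon^2}\kappa\mathcal D.
$$
Multiply by $\vartheta^k$, with $\vartheta$ a small constant, and sum over $k$. The last two terms are absorbed. Gronwall's inequality and $\int\eta/\kappa\,dt\le1$ finish the proof. $\square$

### 4.3. A crude estimate for all derivatives

The next lemma gives both the velocity derivatives and local existence. Write $Y=Y[H]$ and $Z=Z[H]$. Let $Y_k,Z_k$ be their parts of order at most $k$, with $Z_{-1}=0$.

**Lemma 4.4.** *Let $\phi$ satisfy (4.1), and suppose that*
$$
\mathcal TH=\kappa^{-1}\big(LH+Q(H',H)\big)-\mathcal T\bar M. \tag{4.6}
$$
*For $k=\alpha+|\beta|\le2$, with only $C_\Lambda$ depending on $\Lambda$,*
$$
\begin{aligned}
&\kappa\frac d{dt}\|H_{\alpha\beta}\|_{W_k}^2+c\|H_{\alpha\beta}\|_{\sigma,W_k}^2+c\kappa\|\langle v\rangle H_{\alpha\beta}\|_{W_k}^2\\
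&\qquad\le C_\Lambda(Y_k+\epsilon^4)+CZ_{k-1}+CY[H']\,Z.
\end{aligned}\tag{4.7}
$$

*Proof.* Apply $\lambda_\alpha\partial_x^\alpha\partial_v^\beta$ and test with $2\kappa H_{\alpha\beta}/W_k$. The weight contributes the factor
$$
\kappa\big(q'\langle v\rangle^2+C_\Lambda\langle v\rangle/\epsilon\big)\le-c\kappa\langle v\rangle^2+C_\Lambda.
$$
Lemma 3.2 handles $Q(\bar M,H_{\alpha\beta})$.

The commutators with $\kappa\mathcal T$ have $W_k$-norm at most $C_\Lambda\sqrt{Y_k}$, because $\kappa\le\lambda_{\alpha+1}$ for $\alpha\le1$ and $\kappa\epsilon^{-2}\le1$. The differentiated source $\kappa\mathcal T\bar M$ has norm at most $C_\Lambda\kappa\le C_\Lambda\epsilon^2$.

By Leibniz' rule and Lemma 3.1, the remaining terms from $LH$ have $-\sigma$-norm at most $C\sqrt{Y_k+Z_{k-1}}$.

Finally consider $\lambda_\alpha Q(\partial'H',\partial''H)$. If $\partial'$ is $1$ or $\partial_v$, or if $\partial'=\partial''=\partial_x$, put the first factor in $L^\infty_x$. In every other case $\partial''$ is $1$ or $\partial_v$ and has order less than $k$, and we put the second factor in $L^\infty_x$. Lemma 3.1 gives the bound $C\sqrt{Y[H']Z}$. Young's inequality concludes the proof. $\square$

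## 5. Proof of Theorem 2.1

By Lemma 7.1, a nonnegative solution exists as long as $Y$ stays small, and $E$ and $Y$ are continuous in time. Since $\mathcal M_k\ge\gamma W_k$ at $t=0$, we have $E(0)+Y(0)\le C\epsilon^4$. Assume that
$$
E+Y\le\kappa\quad\text{on }[0,t_1]. \tag{5.1}
$$
Lemma 4.3 gives
$$
E(t)+\kappa^{-1}\int_0^t\mathcal D\le C\epsilon^4.
$$

Recall that $H=\kappa F_1+\sum a_i\chi_i+G$. The terms of $Y$ with $\beta=0$ are therefore at most $C\epsilon^4$, and those of $Z$ are at most $C(\epsilon^4+\mathcal D)$. Since $W_k=\langle v\rangle^4W_{k-1}$, we also have $|\nabla f|_{W_k}\le|f|_{\sigma,W_{k-1}}$. Hence the terms of $Y_k$ with $\beta\ne0$ are at most $CZ_{k-1}$.

Take $H'=H$ in (4.7), and let
$$
y=\sum_{\beta\ne0}\vartheta^{\alpha+|\beta|}\|H_{\alpha\beta}\|_{W_{\alpha+|\beta|}}^2
$$
with $\vartheta$ a small constant. Summing (4.7) over $\beta\ne0$ and using $Y\le\kappa$, we get
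$$
\kappa y'+cZ\le C(\epsilon^4+\mathcal D).
$$
Since $y\le CZ$, this implies
$$
y(t)\le y(0)+C\epsilon^4+\frac C\kappa\int_0^t\mathcal D\le C\epsilon^4.
$$

Thus $E+Y\le C\epsilon^4\le Cc_1\kappa$, with $C$ independent of $c_1$. For small $c_1$ this improves (5.1), so the solution extends to $[0,T]$ and satisfies (2.8). Sobolev embedding in $x$ gives (2.9). $\square$

## 6. Proof of Proposition 2.2

### 6.1. Failure of the energy bound

Let $W=e^{-S}$ be $W_0$ at $t=0$. Let $M^0$ be the limit of $\bar M|_{t=0}$ as $\epsilon\to0$, with linearized operator $L^0$ and matrix $A=A[M^0]$. Put $z(x)=q_0[q_0(2+\phi_0(0,x)^2)-2]$, and choose $0\ne\zeta\in C_c^\infty(\mathbb R)$ with $z\ge z_0>0$ on its support. For $g\in C_c^\infty(\mathbb R^3)$ with $|g|_{L^2}=1$, set
$$
g_n(v)=n^{-3/4}g\big(n^{-1/2}(v-(0,n,0))\big),\qquad \varphi_n=g_n/\sqrt W.
$$
We claim that
$$
\Big|\int\varphi_nL^0h-\frac zn\int\varphi_nh\Big|\le Cn^{-3/2}|h|_W. \tag{6.1}
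$$
Lemma 3.1 with $\omega=M^0$ shows that the contribution of $Q(h,M^0)$ is exponentially small. The other contribution is $\int h(A:\nabla^2\varphi_n+2\operatorname{div}A\cdot\nabla\varphi_n)$. The terms in which $g_n$ is not differentiated carry the factor
$$
\tfrac14A\nabla S\cdot\nabla S+\tfrac12A:\nabla^2S+\operatorname{div}A\cdot\nabla S=z/n+O(n^{-3/2}),
$$
by (3.6) and $\operatorname{tr}A=2/|v|+O(|v|^{-2})$. In the others, $|A|+|A\nabla S|+|\operatorname{div}A|\le C/n$, and each derivative of $g_n$ gains $n^{-1/2}$. This proves (6.1).

Let $f_n$ be $\sqrt Wg_n$ minus the multiple of a fixed bump function that makes $\int f_n=0$. Then $Y[\zeta f_n]\le C$, and $\int f_n\varphi_n=1$ for large $n$. Take
$$
F_0=\bar M+c\epsilon^2\zeta f_n,
$$
with $c$ small and independent of $n$. For fixed $n$ and small $\epsilon$, we have $F_0\ge0$ and $\mathcal E(0)\le C_0\epsilon^4$.

Suppose that (2.8) holds along a sequence $\epsilon\to0$. Then $\mathcal T\bar M=O(1)$ locally, and $\kappa/\epsilon^2\to0$. A subsequence of $\epsilon^{-2}H(\kappa\tau)$ therefore converges weakly to a solution of
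$$
\partial_\tau h=L^0h,\qquad h(0)=c\zeta f_n,\qquad \|h(\tau)\|_W^2\le C_1\quad(\tau\ge0).
$$
By (6.1), $m=\int h\varphi_n\,dv$ is bounded in $L^2_x$ and satisfies $\partial_\tau m=zm/n+O(n^{-3/2})$ in $L^2_x$. Multiply by $e^{-z\tau/n}$ and integrate over $\tau>0$, on the support of $\zeta$. This gives $c\|\zeta\|\le Cn^{-1/2}$, which is false for large $n$. $\square$

### 6.2. Failure of the Gaussian bound

The mechanism is Fermi acceleration: fast ions that scatter back and forth in a compressive region gain energy. In this subsection $C$ is an absolute constant, and $o(1)$ refers to $\epsilon\to0$.

Fix a small $\delta>0$ and take $\phi_0=a\operatorname{sech}^2\big(\frac{\sqrt a}2(x-\frac a2t)\big)$. Its minimal slope is $-s$ with $s\sim a^{3/2}$, attained at a point $x_0(t)$, and $|\partial_x^2\phi_0|\le Ca^2$. For large $a$ we thus have $t_*:=20/s\le1$ and
$$
|\partial_x\phi_0+s|\le\delta s\quad\text{for }|x-x_0(t)|\le2/(\delta s).
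$$
Let $F$ be the solution given by Theorem 2.1 with small $b$ and $q_1$. Put $n=(\delta s\kappa)^{-1/3}$. Since $\kappa=\epsilon^{7/2}$, we have $\epsilon n\to\infty$. Define
$$
X=\delta s(x-x_0),\qquad V=\frac{v_1-\epsilon^{-1}-a/2}n,\qquad U=\frac{|\xi|^2}{n^2},\qquad \Omega=\delta sn.
$$
For $|X|,|V|\le2$, the bound (4.1) gives
$$
\mathcal TX=\Omega V,\qquad \mathcal TV=o(1),\qquad |\mathcal TU-2sV^2|\le C\delta s.
$$

Use $V$, $U$ and the angle around the $v_1$-axis as velocity coordinates; their Jacobian is constant. The velocity vector field
$$
B=(-\Omega X-\mathcal TV)\partial_V+(2sV^2-\mathcal TU)\partial_U
$$
is divergence free, since $\mathcal TV$ does not depend on $v$ and $\mathcal TU$ does not depend on $U$. The operator $\mathcal T+B\cdot\nabla$ annihilates
$$
I=X^2+V^2\qquad\text{and}\qquad I'=U-stI-sXV/\Omega.
$$
Take $0\ne\zeta\in C_c^\infty(1,2)$, and let $\Pi$ be the probability density in $(x,v)$ proportional to $\zeta(I)^2\zeta(I'-2)^2$. Then $\mathcal T\Pi+\operatorname{div}(B\Pi)=0$. On the support of $\Pi$ we have $U-V^2\ge1-o(1)$ and $U\le45$ for $t\le t_*$. Moreover $U\le4+o(1)$ at $t=0$, and $U\ge23-o(1)$ at $t=t_*$.

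Let $A=A[F]$. By (3.4), $A\sim A[\bar M]$, whose eigenvalues on this support are of order $n^{-3}$ along $\xi$ and $n^{-1}$ across it. The weighted $H^1_v$ bound on $H$ in (2.8) gives $|\operatorname{div}A|\le Cn^{-2}$. The vectors $\partial_V,\partial_U$ have length at most $Cn$, and $\partial_V$ is orthogonal to $\xi$. Also $\iint|\nabla\Pi|^2/\Pi\le Cn^{-2}$. Hence $\hat B=B-\kappa^{-1}(\operatorname{div}A+A\nabla\log\Pi)$ satisfies
$$
\kappa\iint\Pi\,A^{-1}\hat B\cdot\hat B\le C\big(\kappa\delta^2s^2n^5+\kappa^{-1}n^{-1}\big)\le C\delta sn^2.
$$

Let $f=\log(F+e^{-n^3})$. Since $Q(F,F)=A:\nabla^2F+8\pi F^2$, we have $\kappa\mathcal Tf\ge A:\nabla^2f+A\nabla f\cdot\nabla f$. Integrating by parts and completing the square,
$$
\frac d{dt}\iint\Pi f\ge\iint\Pi\big(\kappa^{-1}A\nabla f\cdot\nabla f+\hat B\cdot\nabla f\big)\ge-C\delta sn^2.
$$
At $t=0$, $\iint\Pi f\ge-(2+o(1))n^2$. For small $\delta$ it follows that $\iint\Pi f\ge-2.5n^2$ at $t=t_*$.

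Now suppose that $\|e^{|v|^2/8}H(t_*)\|_{L^2}\le1$. Since $\|\Pi\|_{L^2}\le1$ and $23/8>2.8$, we get $\iint\Pi e^f\le e^{-2.8n^2}$ at $t=t_*$. This contradicts Jensen's inequality. $\square$

## 7. Appendix

**Lemma 7.1.** *There is $\delta_1>0$, independent of $\epsilon$ and $\kappa$, with the following property. If $F\ge0$ and $Y[H]\le\delta_1$ at a time $t_1<T$, then (2.1) has a nonnegative solution for a further time $t_0(\epsilon,\kappa)>0$, or up to $T$. It is unique among solutions with bounded $Y[H]$. Each $H_{\alpha\beta}$ is continuous in time in its weighted norm, and the energy identities used above hold.*

*Proof.* Given $H'$ with $\sup_tY[H']\le\delta_0$, put
$$
\phi=\bar\phi+\epsilon^{-1}(1-\epsilon\partial_x^2)^{-1}\int H'\,dv.
$$
Then (4.1) holds with some $\Lambda(\epsilon)$. Sum (4.7) with coefficients $\vartheta^k$. For a small fixed $\delta_0$, the $Z$ terms on the right are absorbed. If $\delta_1\ll\delta_0$, the linear problem (4.6) thus obeys, for a time $t_0(\epsilon,\kappa)$,
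$$
\sup_tY[H]\le\delta_0,\qquad \int\Big(Z[H]+\sum\|\langle v\rangle H_{\alpha\beta}\|_{W_{\alpha+|\beta|}}^2\Big)dt\le C_{\epsilon,\kappa}. \tag{7.1}
$$

To solve (4.6), add $\varsigma(\partial_x^2+\Delta_v)H$ to its right side. This gives control of $\nabla_{x,v}H_{\alpha\beta}$ at the cost of $C\varsigma\|\langle v\rangle H_{\alpha\beta}\|_{W_k}^2$, which (4.7) absorbs. The variational theorem for linear parabolic equations [LM, Chapter 3], applied to $e^{q(t)\langle v\rangle^2/2}H$, gives a solution. Then let $\varsigma\to0$.

Let $\Delta$ be the difference of the solutions corresponding to two inputs, and $\Delta'$ the difference of the inputs. The equation for $\Delta$ has the sources $\kappa^{-1}Q(\Delta',H)$ and $\epsilon^{-1}\partial_x(\phi^1-\phi^2)\,\partial_{v_1}(\bar M+H)$, where $H$ is one of the two solutions. Since $\sup_x|H|_{\sigma,W_2}^2\le CY[H]$, Lemmas 3.1 and 3.2 give
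$$
\frac d{dt}\|\Delta\|_{W_2}^2\le C_{\epsilon,\kappa}(1+Y[H])\big(\|\Delta\|_{W_2}^2+\|\Delta'\|_{W_2}^2\big).
$$
For small $t_0$ the map $H'\mapsto H$ is therefore a contraction in this norm. Its fixed point solves (2.1) and satisfies (7.1). The same inequality gives uniqueness.

By (7.1) and the estimates in the proof of Lemma 4.4, $\mathcal TH_{\alpha\beta}$ is square integrable in time with values in the sum of the $-\sigma$ space and the weighted $L^2$ space. Cutting off in $v$ and mollifying in $x$ then gives continuity in time and the energy identities. These also hold with the weights $\mathcal M_k$, which are equivalent to $W_k$ for fixed $\epsilon$.

Finally, $F_-=\max(-F,0)$ satisfies $F_-\le|H|$, and $|\nabla\bar M|_v\le C\langle v\rangle^{-1/2}|H|$ where $F<0$. So $F_-/W_2$ is an admissible test function in (2.1). Lemmas 3.1 and 3.2 give $\frac d{dt}\|F_-\|_{W_2}^2\le C_{\epsilon,\kappa}\|F_-\|_{W_2}^2$, whence $F\ge0$. $\square$
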